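\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\de}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Span}{\operatorname{span}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of uniqueness and nondegeneracy\\
for the ground states of $\Ds u+u=u^p$ in $\R^N$\\
with $s$ near $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the minimizers associated with $\Ds u+u=u^p$ in $\R^N$, for a subcritical exponent $p$. We give a short proof of the theorem of Fall and Valdinoci that, for $s$ near $1$, the minimizer is nondegenerate and unique up to translations. The proof takes place in $H^1(\R^N)$ and needs no prior knowledge of the regularity, decay, sign or symmetry of the fractional minimizers.
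\end{abstract}

\section{Introduction}

The aim of this note is to show that the uniqueness and nondegeneracy of fractional ground states, for an order close to the classical one, follow from the local case by elementary functional analysis. Our starting point is that, for $s$ near $1$, the operator $(\Ds+1)^{-1}$ maps the space containing the nonlinear term into $H^1(\R^N)$, and is norm continuous in $s$. Hence all the minimizers lie in one Hilbert space, where a single linear estimate gives both results.

We first fix the setting. Let $N\ge2$ and
\begin{equation}\label{eq:p}
1<p<\frac{N+2}{N-2}\qquad(1<p<\infty\ \text{ if } N=2).
\end{equation}
Equivalently, $p$ is subcritical for some, and then for every, $s$ close enough to $1$. Functions are real valued, and function spaces are over $\R^N$ unless a domain is indicated. Writing $\widehat u$ for the unitary Fourier transform, we endow $H^s$ with the norm
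$$
\|u\|_s^2:=\int_{\R^N}(1+|\xi|^{2s})\,|\widehat u|^2\,d\xi
$$
and with the corresponding scalar product $\langle\cdot,\cdot\rangle_s$. In particular, $\|\cdot\|_1$ is the usual norm of $H^1$. The ground states of
$$
\Ds u+u=u^p\quad\text{in }\R^N
$$
are obtained, after multiplication by a constant, from the problem
$$
\nu_s:=\inf\big\{\|u\|_s^2\,:\,u\in H^s,\ \|u\|_{L^{p+1}}=1\big\}.
$$
We denote by $\M_s$ the set of \emph{all} its minimizers, with no condition of sign or symmetry. They are critical points of $J_s(\cdot,\nu_s)$, where
$$
J_s(u,\nu):=\frac12\|u\|_s^2-\frac{\nu}{p+1}\int_{\R^N}|u|^{p+1}\,dx .
$$
The kernel of $J_s''(u,\nu_s)$ consists of the functions $w\in H^s$ such that
\begin{equation}\label{eq:lin}
\langle w,\varphi\rangle_s=p\,\nu_s\int_{\R^N}|u|^{p-1}w\,\varphi\,dx\qquad\text{for all }\varphi\in H^s.
\end{equation}

We begin with the nondegeneracy statement.

\begin{Theorem}\label{th:nondeg}
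There is $\e_0=\e_0(N,p)>0$ such that, if $|s-1|<\e_0$ and $u\in\M_s$, then
$$
\Ker J_s''(u,\nu_s)=\Span\{\de_1u,\dots,\de_Nu\}.
$$
\end{Theorem}

The second statement describes the set of minimizers.

\begin{Theorem}\label{th:uniq}
There is $\e_0=\e_0(N,p)>0$ such that, if $|s-1|<\e_0$, then
$$
\M_s=\{\pm u_s(\cdot-a)\,:\,a\in\R^N\}
$$
for a radial function $u_s$. In particular, any two positive minimizers are translates of each other.
\end{Theorem}

For $s<1$ these are the two main theorems of Fall and Valdinoci \cite{FV}. Our argument also gives the existence and the symmetry of minimizers, which are quoted there, and it covers $s>1$ at no extra cost. Apart from textbook inequalities and Rellich's theorem, its only input is the classical case $s=1$ (Theorem \ref{th:local} below), on which \cite{FV} is also based.

In dimension one, a perturbative result of this type was obtained in \cite{KMR} for the $L^2$-critical power. The whole range $s\in(0,1)$ was settled in \cite{FL} for $N=1$ and in \cite{FLS} for every $N$, by an oscillation theorem for radial eigenfunctions and a continuation to $s=1$. We do not recover that range. The proof in \cite{FV} uses uniform $L^\infty$ and H\"older bounds, decay and radial symmetry, the Caffarelli--Silvestre extension, spherical harmonics, a uniform coercivity estimate and a fixed point construction. None of these is needed here.

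Several of our ingredients have been used before. Writing the equation through the resolvent in order to vary a parameter is done in \cite{Le,FL}. Passing to the limit in the normalized difference of two solutions is a classical device. It is applied to fractional problems with $s$ near $1$ in \cite{DIS} (bounded domains) and in \cite{DMV} (the half-space with Neumann conditions), in both cases after a study of the regularity of the solutions. Closest to this note are \cite{BNV} and \cite{CHS}, which prove uniqueness without assuming symmetry for magnetic and for higher-order perturbations of the local equation. As in \cite{CHS}, we fix the translation by an orthogonality condition, an idea from stability theory \cite{W86}. However, \cite{CHS} treats odd integer $p$ and operators bounded below by a multiple of $1-\Delta$, which excludes $\Ds+1$ for $s<1$. The simplification here comes from Lemma \ref{lem:res}, which replaces all the a priori estimates, and from Lemma \ref{lem:key}, which gives at once the upper bound on the kernel, the fact that $\de_iu$ belongs to it, and uniqueness.

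Section \ref{S:prel} contains the continuity of the resolvent and the convergence of the minimizers. In Section \ref{S:nondeg} we prove the linear estimate and Theorem \ref{th:nondeg}. Theorem \ref{th:uniq} is proved in Section \ref{S:uniq}.

\section{Preliminaries}\label{S:prel}

We set
$$
q:=p+1,\qquad q':=\frac qp,\qquad r:=\frac{q}{p-1},\qquad f(t):=|t|^{p-1}t,
$$
so that
$$
\frac1{q'}=\frac1r+\frac1q,\qquad \frac12=\frac1{2r}+\frac1q,\qquad \|f(u)\|_{L^{q'}}=\|u\|_{L^q}^p .
$$
By dominated convergence, $u\mapsto f(u)$ is continuous from $L^q$ to $L^{q'}$, and $u\mapsto|u|^{p-1}$ is continuous from $L^q$ to $L^r$. Condition \eqref{eq:p} says that $2r>N$, so
$$
s_*:=\frac12+\frac N{4r}<1 .
$$
From now on $s>s_*$. Then $s>N/(2r)=N(\frac12-\frac1q)$, so $H^s$ embeds in $L^q$ and $\nu_s>0$.

\subsection{The resolvent}

Let $R_s$ be the Fourier multiplier with symbol $(1+|\xi|^{2s})^{-1}$, and let $K_s:=\nu_sR_s$. For $g\in L^{q'}$, the function $K_sg$ is the unique element of $H^s$ such that
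\begin{equation}\label{eq:K}
\langle K_sg,\varphi\rangle_s=\nu_s\int_{\R^N}g\,\varphi\,dx\qquad\text{for all }\varphi\in H^s.
\end{equation}
In other words, $R_s:L^{q'}\to H^s$ is the adjoint of the embedding $\iota:H^s\to L^q$. By definition $\|\iota\|^2=1/\nu_s$, and $\|\iota\iota^*\|=\|\iota^*\|^2=\|\iota\|^2$. Therefore
\begin{equation}\label{eq:norms}
\|R_s\|_{L^{q'}\to L^q}=\frac1{\nu_s},\qquad
\|K_sg\|_{L^q}\le\|g\|_{L^{q'}},\qquad
\|K_sg\|_s^2\le\nu_s\|g\|_{L^{q'}}^2 .
\end{equation}

The next lemma is the only place where we compare different values of $s$.

\begin{Lemma}\label{lem:res}
For $s>s_*$, the operator $K_s$ is bounded from $L^{q'}$ to $H^1$. The number $\nu_s$ and the operator $K_s:L^{q'}\to H^1$ depend continuously on $s$, the latter in operator norm.
\end{Lemma}

\begin{proof}
Let $m_s(\xi):=(1+|\xi|^2)^{1/2}/(1+|\xi|^{2s})$. The H\"older and Hausdorff--Young inequalities give
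$$
\|R_sg\|_1=\|m_s\widehat g\|_{L^2}\le\|m_s\|_{L^{2r}}\|g\|_{L^{q'}},\qquad
\|(R_s-R_\sigma)g\|_1\le\|m_s-m_\sigma\|_{L^{2r}}\|g\|_{L^{q'}} .
$$
Fix $S>s_*$. For all $s\ge S$ we have $m_s(\xi)\le\sqrt2\,\min\{1,|\xi|^{1-2S}\}$, and this bound is in $L^{2r}$ because $2r(2S-1)>N$. By dominated convergence, $s\mapsto m_s$ is continuous in $L^{2r}$. So $R_s:L^{q'}\to H^1$ is bounded and norm continuous in $s$. Since $H^1$ embeds in $L^q$, the first formula in \eqref{eq:norms} shows that $\nu_s$ is continuous. Hence so is $K_s$.
\end{proof}

Now let $u\in H^s$ with $\|u\|_{L^q}=1$. By \eqref{eq:K} and \eqref{eq:norms}, $\langle K_sf(u),u\rangle_s=\nu_s$ and $\|K_sf(u)\|_s^2\le\nu_s$. Expanding the square, we get
\begin{equation}\label{eq:defect}
\|u-K_sf(u)\|_s^2\le\|u\|_s^2-\nu_s .
\end{equation}
Thus every minimizer solves $u=K_sf(u)$. Conversely, a solution with $\|u\|_{L^q}=1$ lies in $H^s$ and satisfies $\|u\|_s^2=\nu_s$, by \eqref{eq:K}. Together with Lemma \ref{lem:res}, this gives
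\begin{equation}\label{eq:M}
\M_s=\big\{u\in H^1\,:\,\|u\|_{L^q}=1,\ u=K_sf(u)\big\}.
\end{equation}
In the same way, \eqref{eq:lin} becomes
\begin{equation}\label{eq:Ker}
\Ker J_s''(u,\nu_s)=\big\{w\in H^1\,:\,w=K_s(p|u|^{p-1}w)\big\}\qquad\text{for }u\in\M_s.
\end{equation}

\subsection{Compactness and asymptotics}

The following lemma yields both the existence and the convergence of minimizers. The use of cubes to exclude vanishing is the standard one from concentration-compactness \cite{Lions}.

\begin{Lemma}\label{lem:comp}
Let $s_n\to\sigma>s_*$, and let $u_n\in H^{s_n}$ satisfy $\|u_n\|_{L^q}=1$ and $\|u_n\|_{s_n}^2-\nu_{s_n}\to0$. Then, up to translations and along a subsequence, $v_n:=K_{s_n}f(u_n)$ converges in $H^1$ to an element of $\M_\sigma$.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:res}, $v_n$ is bounded in $H^1$ and $\nu_{s_n}\to\nu_\sigma>0$. By \eqref{eq:defect},
$$
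\nu_{s_n}\|u_n-v_n\|_{L^q}^2\le\|u_n-v_n\|_{s_n}^2\to0,
$$
so $\|v_n\|_{L^q}\to1$. Tile $\R^N$ with unit cubes $Q_j$. The Sobolev inequality in each cube gives
$$
\|v_n\|_{L^q}^q\le\sup_j\|v_n\|_{L^q(Q_j)}^{q-2}\,\sum_j\|v_n\|_{L^q(Q_j)}^2
\le C\,\sup_j\|v_n\|_{L^q(Q_j)}^{q-2}\,\|v_n\|_1^2 .
$$
Since $K_s$ commutes with translations, we may therefore assume that $\|v_n\|_{L^q(Q_0)}\ge c>0$. By Rellich's theorem, a subsequence of $v_n$ converges, weakly in $H^1$ and strongly in $L^q_{\rm loc}$, to some $u\ne0$.

Then $u_n\to u$ in $L^q_{\rm loc}$ as well, and $\|u\|_{L^q}\le1$. The bounded sequence $f(u_n)$ converges to $f(u)$ in $L^{q'}_{\rm loc}$, hence weakly in $L^{q'}$. Passing to the weak limit in the definition of $v_n$, by Lemma \ref{lem:res}, we find $u=K_\sigma f(u)$. Now \eqref{eq:norms} gives
$$
0<\|u\|_{L^q}\le\|u\|_{L^q}^p .
$$
This forces $\|u\|_{L^q}=1$, and so $u\in\M_\sigma$ by \eqref{eq:M}. Convergence in $L^q_{\rm loc}$ and equality of the norms imply that $u_n\to u$ in $L^q$. Consequently $v_n\to K_\sigma f(u)=u$ in $H^1$.
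\end{proof}

We now recall the classical result for the local equation. The symmetry is due to Gidas, Ni and Nirenberg \cite{GNN} and the uniqueness to Kwong \cite{Kw}. For the kernel see \cite{W85,Kw} or \cite[Lemma 2.1]{CGNT}.

\begin{Theorem}\label{th:local}
Assume \eqref{eq:p}. There is a positive radial function $U\in H^1\cap L^\infty$ such that
$$
\M_1=\{\pm U(\cdot-a)\,:\,a\in\R^N\}\qquad\text{and}\qquad
\Ker J_1''(U,\nu_1)=\Span\{\de_1U,\dots,\de_NU\}.
$$
\end{Theorem}

Since $U$ is bounded, $(1-\Delta)U=\nu_1U^p$ belongs to $H^1$, so $U\in H^3$. For $u\in H^1$ we define
$$
d(u):=\inf\big\{\|\tau\,u(\cdot+a)-U\|_1\,:\,a\in\R^N,\ \tau=\pm1\big\}.
$$

\begin{Corollary}\label{cor:conv}
For every $s>s_*$ the set $\M_s$ is nonempty, and $\sup_{u\in\M_s}d(u)\to0$ as $s\to1$.
\end{Corollary}

\begin{proof}
For the first claim, apply Lemma \ref{lem:comp} to a minimizing sequence, with $s_n=s$. For the second, let $s_n\to1$ and $u_n\in\M_{s_n}$. Then $v_n=u_n$ by \eqref{eq:M}, so Lemma \ref{lem:comp} and Theorem \ref{th:local} show that $d(u_n)\to0$ along a subsequence.
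\end{proof}

\section{Nondegeneracy}\label{S:nondeg}

\subsection{A linear estimate}

For $u,v\in L^q$ let
$$
V[u,v]:=p\int_0^1|tu+(1-t)v|^{p-1}\,dt\ \in L^r .
$$
Then $V[u,u]=p|u|^{p-1}$ and $f(u)-f(v)=V[u,v]\,(u-v)$. So, by \eqref{eq:M} and \eqref{eq:Ker}, the linear equation
\begin{equation}\label{eq:w}
w=K_s\big(V[u,v]\,w\big)
\end{equation}
is solved by $w=u-v$ whenever $u,v\in\M_s$, and for $v=u\in\M_s$ it describes the kernel of $J_s''(u,\nu_s)$. The continuity of $u\mapsto|u|^{p-1}$ and Minkowski's inequality show that
\begin{equation}\label{eq:Vcont}
V[u_n,v_n]\to p|u|^{p-1}\ \text{ in }L^r\qquad\text{if }u_n\to u\text{ and }v_n\to u\text{ in }L^q.
\end{equation}
We also introduce the linear map $\ell:H^1\to\R^N$ given by
$$
\ell(w):=\big(\langle w,\de_1U\rangle_1,\dots,\langle w,\de_NU\rangle_1\big).
$$
Because $U\in H^3$, an integration by parts gives
\begin{equation}\label{eq:ell}
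|\ell(w)|\le C\|w\|_{L^2}.
\end{equation}

\begin{Lemma}\label{lem:key}
There is $\delta\in(0,1-s_*)$ with the following property. If $|s-1|$, $\|u-U\|_1$ and $\|v-U\|_1$ are smaller than $\delta$, then every solution $w\in H^1$ of \eqref{eq:w} satisfies
$$
\delta\,\|w\|_1\le|\ell(w)|.
$$
\end{Lemma}

\begin{proof}
Suppose not. By \eqref{eq:Vcont}, there are then $s_n\to1$, functions $V_n\to V:=pU^{p-1}$ in $L^r$, and $w_n\in H^1$ such that
$$
w_n=K_{s_n}(V_nw_n),\qquad\|w_n\|_1=1,\qquad\ell(w_n)\to0 .
$$
Along a subsequence, $w_n$ converges to some $w$ weakly in $H^1$ and strongly in $L^q_{\rm loc}$. For every ball $B$, H\"older's inequality gives
$$
\|V_nw_n-Vw\|_{L^{q'}}\le C\|V_n-V\|_{L^r}+C\|w_n-w\|_{L^q(B)}+C\|V\|_{L^r(\R^N\setminus B)},
$$
with $C$ independent of $n$ and $B$. Hence $V_nw_n\to Vw$ in $L^{q'}$, and Lemma \ref{lem:res} shows that $w_n\to K_1(Vw)$ strongly in $H^1$. Thus $w=K_1(Vw)$, $\|w\|_1=1$ and $\ell(w)=0$. By \eqref{eq:Ker} and Theorem \ref{th:local}, $w$ is a nonzero element of $\Span\{\de_1U,\dots,\de_NU\}$ that is orthogonal to this same space, which is absurd.
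\end{proof}

Using Corollary \ref{cor:conv}, we fix $\e_0\in(0,\delta)$ such that
\begin{equation}\label{eq:close}
d(u)<\delta\qquad\text{whenever }|s-1|<\e_0\text{ and }u\in\M_s.
\end{equation}
This value works in both theorems, and we assume $|s-1|<\e_0$ in the rest of the paper.

\subsection{End of the proof of Theorem \ref{th:nondeg}}

Let $u\in\M_s$ and $Z:=\Ker J_s''(u,\nu_s)$. The statement is invariant under translations and change of sign, so by \eqref{eq:close} we may assume that $\|u-U\|_1<\delta$. Lemma \ref{lem:key} with $v=u$ shows that $\ell:Z\to\R^N$ is injective. Therefore
$$
\dim Z\le N .
$$

Next we check that $\de_iu\in Z$. Let $u^h:=u(\cdot+he_i)\in\M_s$ and $w^h:=(u^h-u)/h$. Then
\begin{equation}\label{eq:dq}
w^h=K_s\big(V[u^h,u]\,w^h\big).
\end{equation}
Since $u\in H^1$, as $h\to0$ we have $u^h\to u$ in $H^1$ and $w^h\to\de_iu$ in $L^2$. For small $h$, Lemma \ref{lem:key} and \eqref{eq:ell} give $\delta\|w^h\|_1\le C\|w^h\|_{L^2}$. So $w^h$ is bounded in $H^1$, and it converges to $\de_iu$ weakly in $H^1$ and in $L^q$. By \eqref{eq:Vcont} we may pass to the weak limit in \eqref{eq:dq}, and we obtain $\de_iu=K_s(p|u|^{p-1}\de_iu)$. This means that $\de_iu\in Z$.

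Finally, $\de_1u,\dots,\de_Nu$ are linearly independent, because a nonzero function in $L^2$ cannot be constant along a direction. Hence they span $Z$. \qed

\section{Uniqueness}\label{S:uniq}

\subsection{Choice of the translation}

We call $u\in\M_s$ \emph{centered} if $\|u-U\|_1<\delta$ and $\ell(u)=0$.

\begin{Lemma}\label{lem:center}
For every $u\in\M_s$ there are $a\in\R^N$ and $\tau=\pm1$ such that $\tau\,u(\cdot+a)$ is centered.
\end{Lemma}

\begin{proof}
The function $G(a):=\langle u,U(\cdot-a)\rangle_1$ tends to zero at infinity. It is of class $C^1$ because $U\in H^2$, and $\nabla G(a)=-\ell(u(\cdot+a))$. Choose $a$ and $\tau$ that maximize $\tau\,G(a)$. Then $\ell(u(\cdot+a))=0$. Moreover, the same pair minimizes
$$
\|\tau\,u(\cdot+a)-U\|_1^2=\|u\|_1^2+\|U\|_1^2-2\tau\,G(a),
$$
so that $\|\tau\,u(\cdot+a)-U\|_1=d(u)<\delta$ by \eqref{eq:close}.
\end{proof}

\subsection{End of the proof of Theorem \ref{th:uniq}}

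If $u,v\in\M_s$ are centered, then $w:=u-v$ solves \eqref{eq:w} and $\ell(w)=0$. So $u=v$ by Lemma \ref{lem:key}. In view of Corollary \ref{cor:conv} and Lemma \ref{lem:center}, there is exactly one centered minimizer $u_s$, and
$$
\M_s=\{\pm u_s(\cdot-a)\,:\,a\in\R^N\}.
$$
Since $U$ is radial, $u_s\circ O$ is also a centered minimizer for every orthogonal matrix $O$. Hence $u_s\circ O=u_s$, that is, $u_s$ is radial. Lastly, two positive minimizers cannot be related by the minus sign, so they differ by a translation. \qed

\end{document}
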